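\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\ord}{ord}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\abs}[1]{\lvert#1\rvert}

\title{Finiteness of Binary Belief Propagation Fixed Points:\\
A Proof by Summing Angles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Belief propagation on a finite Ising model with real couplings and fields
has finitely many admissible complex fixed points. This theorem is due to
Watanabe and needs no genericity assumption. We give a shorter proof of the
full statement. On a hypothetical curve of fixed points, stationarity
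equates a sum of vanishing orders over the vertices with a sum over the
edges. The original proof contradicts this equality by sorting the vertices
into layers and excluding tree and unicyclic components from each layer.
We replace that analysis by one inequality for the complex arguments of the
two messages on a single edge. Its sum over the edges is the contradiction.
\end{abstract}

\section{Introduction and main result}
\label{sec:intro}

The fixed points of binary belief propagation (BP) solve a rational system
with as many equations as unknowns. Such a system can have finitely many
solutions at generic parameters and a curve of solutions at a special one.
For BP this happens with complex external fields. For a real Ising model it
never happens, and the purpose of this note is to give a short reason.

Graphs below may have parallel edges, each of which carries its own
coupling and its own pair of messages. We call a complex fixed point, or
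root, admissible if no message ratio, update denominator, or vertex
normalizer vanishes at it. Section~\ref{sec:equations} gives the formulas.
Every positive fixed point is admissible.

\begin{maintheorem}[Finiteness at fixed parameters; Watanabe \cite{watanabe}]
\label{thm:main}
Let \(G=(V,E)\) be a finite loopless multigraph, and let \(J\in\R^E\) and
\(h\in\R^V\) be arbitrary. The Ising model with couplings \(J\) and fields
\(h\) has only finitely many admissible complex BP fixed points.
\end{maintheorem}

Couplings may be negative or zero, and roots may be degenerate.
Theorem~\ref{thm:main} is the first main theorem of \cite{watanabe}.
It complements the exact count at generic parameters in \cite{counting}.
It also shows that all admissible roots are isolated, which is the setting
of the continuation method of Knoll, Mehta, Chen, and Pernkopf
\cite{homotopy}.

The only earlier proof known to us is that of \cite[\S3]{watanabe}. Its
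formalization in Lean, described in the same paper, has the same steps.
The proof takes a curve of roots and a pole of some magnetization on it,
and has two parts. The first part uses a stationary rational function to
bound a sum of pole orders over the edges. The second part violates this
bound by studying, for each \(r\ge1\), the subgraph on which the pole order
is at least \(r\). It determines the signs of the messages entering that
subgraph and prunes leaves to exclude tree components. It then excludes
unicyclic components, by analyzing the fixed points of a product of
M\"obius maps and a telescoping product around the cycle. Finally it adds
the edge counts of all the layers.

Our proof keeps the first part and has no layers, trees, or cycles. The
idea is to account for angles. At a pole of its magnetization, a vertex has
belief ratio \(-1\), so its incoming messages must have total angle at
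least \(\pi\). The two messages on an incident edge have total angle at
most \(\pi\), since the BP update contracts angles. Weighting these two
statements by pole orders gives the reverse of the first bound. It is
strict at the vertex whose magnetization diverges fastest. The only
combinatorial step is to regroup a sum over arcs as a sum over edges.

The curve of roots, the stationary function, the spin reversal, and the
lower bound on the order of an edge factor are taken from
\cite[\S\S3.1--3.2]{watanabe}. The ratio identity~\eqref{eq:ratio} and its
estimate at a negative message appear in equivalent form in
\cite[\S3.3]{watanabe}. All of these are proved again below. The link
between BP and stationarity goes back to Yedidia, Freeman, and Weiss
\cite{yedidia}, and a vertex of largest pole order is used for a
weak-coupling limit in \cite[\S2.3]{counting}. Control of angles is a
standard tool for proving that partition functions do not vanish
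\cite{barvinok,peters}. The new step is the weighted angle inequality of
Lemma~\ref{lem:edge}, together with its summation.

Section~\ref{sec:equations} records the identities on one edge.
Section~\ref{sec:finiteness} proves Theorem~\ref{thm:main}, quoting only
textbook facts about algebraic curves. Section~\ref{sec:scope} locates the
use of the hypotheses.

\section{BP equations and edge identities}
\label{sec:equations}

Set \(a_e=e^{2J_e}>0\) and \(b_i=e^{2h_i}>0\). Each edge gives two opposite
arcs, and each arc \(\alpha\) carries a message ratio \(y_\alpha\in\C\).
The belief ratio and the normalizer at a vertex are
\[
 F_i=b_i\prod_{\alpha\to i}y_\alpha,\qquad z_i=1+F_i ,
\]
where the product runs over the arcs entering \(i\). The magnetization is
\(1-2/z_i\).

When an edge \(e=ij\) is under discussion, \(a\) stands for \(a_e\), \(R\)
for the message along \(e\) into \(i\), and \(L\) for the message along
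\(e\) into \(j\). The cavity ratio \(X=F_i/R\) is the product \(F_i\) with
the factor \(R\) omitted. A root is a vector \(y\) such that
\begin{equation}
 L=M_a(X),\qquad M_a(X)=\frac{aX+1}{X+a},
 \label{eq:bp}
\end{equation}
for every edge and both labelings of its ends. It is admissible if all
\(y_\alpha\), all denominators \(X+a\), and all \(z_i\) are nonzero.

If \(a_e=1\), both messages on \(e\) equal \(1\). Dropping them maps the
admissible roots injectively to those of \(G-e\). We therefore assume
\(a_e\ne1\) for every edge.

Equation~\eqref{eq:bp} can be written in either of the forms
\[
 (a-L)(a+X)=a^2-1,\qquad X(a-L)=aL-1 .
\]
The first shows that \(a-L\ne0\). By the second, and by symmetry, the
polynomial \(Q_e=aLR-L-R+a\) satisfies
\begin{equation}
 Q_e=z_i(a-L)=z_j(a-R)\ne0
 \label{eq:factor}
\end{equation}
at an admissible root. Multiplying by \((a+X)/z_j\) gives
\begin{equation}
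 (a^2-1)\,\frac{z_i}{z_j}=(a-R)\Bigl(a+\frac{F_i}{R}\Bigr).
 \label{eq:ratio}
\end{equation}

Consider the rational function \(\Phi=\prod_i z_i\big/\prod_eQ_e\) of the
messages. The variable \(R\) occurs only in the factors \(z_i\) and
\(Q_e\), and at an admissible root
\[
 \frac{\partial_RQ_e}{Q_e}=\frac{aL-1}{z_i(a-L)}
 =\frac{X}{z_i}=\frac{\partial_Rz_i}{z_i}.
\]
Hence every admissible root is a critical point of \(\Phi\), with finite
nonzero value.

Finally, the update contracts angles. With \(\arg\) taking values in
\((-\pi,\pi]\),
\begin{equation}
 \abs{\arg M_a(x)}<\abs{\arg x}\qquad(x\in\C\setminus\R).
 \label{eq:contract}
\end{equation}
Indeed, \(ax+1\) and \(x+a\) are combinations of \(1\) and \(x\) with
positive coefficients, so both of their arguments lie strictly between
\(0\) and \(\arg x\).

\section{Finiteness from an angle inequality}
\label{sec:finiteness}

\subsection{Vanishing orders on a curve of roots}

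Suppose that there are infinitely many admissible roots. They form a
quasi-affine algebraic set, which then contains an irreducible curve. That
curve is birational to a nonsingular projective curve \(C\)
\cite[Corollary~I.6.11]{hartshorne}. The messages become rational functions
on \(C\), not all constant, whose values form an admissible root at all but
finitely many points. In particular,
\eqref{eq:bp}--\eqref{eq:ratio} hold as identities of rational functions.

A nonconstant rational function on \(C\) has a pole
\cite[Theorem~I.3.4(a)]{hartshorne}, and also a zero, by taking its
reciprocal. If every \(F_i\) were constant, a pole of a message \(R\) would
be a pole of the right side of~\eqref{eq:ratio}, while the left side would
be constant. So some \(z_k\) is nonconstant. Fix a point \(P\in C\) with
\(z_k(P)=0\).

We may assume that no \(F_i\) has a pole at \(P\). To arrange this, reverse
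the spin at each offending vertex \(i\) in turn. That is, replace \(b_i\),
the \(a_e\) with \(e\ni i\), and the messages into \(i\) by their
reciprocals. Since \(M_{1/a}(1/X)=M_a(X)\) and \(M_{1/a}(X)=1/M_a(X)\), this
takes admissible roots to admissible roots of another real model with
nonzero couplings. It inverts \(F_i\) and fixes every other belief ratio,
including \(F_k\). We work in the resulting model from now on.

The integers \(\delta_i=\ord_Pz_i\) are now nonnegative and not all zero.
By the chain rule \(d\Phi=0\) on \(C\), so \(\Phi\) is a nonzero constant
there. Its order at \(P\) is zero, which says that
\begin{equation}
 \sum_i\delta_i=\sum_e\ord_PQ_e .
 \label{eq:balance}
\end{equation}

\subsection{The angles on one edge}

Fix a local parameter \(t\) at \(P\). For a nonzero rational function with
leading Laurent term \(ct^n\), define its angle by
\[
 \theta(ct^n+\cdots)=\abs{\arg c}\in[0,\pi].
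\]
Leading coefficients multiply, so \(\theta(fg)\le\theta(f)+\theta(g)\).
If \(\delta_i>0\), then \(F_i(P)=-1\). As \(b_i>0\), it follows that
\begin{equation}
 \sum_{\alpha\to i}\theta(y_\alpha)\ge\pi
 \qquad\text{whenever }\delta_i>0 .
 \label{eq:vertex}
\end{equation}
The next lemma bounds what one edge can contribute. Its hypothesis holds
for at least one of the two labelings of any edge.

\begin{lemma}[Edge inequality]
\label{lem:edge}
Let \(e=ij\) be labeled so that \(\abs{(z_i/z_j)(P)}\le1\). Then
\[
 \delta_i\,\theta(R)+\delta_j\,\theta(L)\ \le\ \pi\delta_j\ \le\ \pi\ord_PQ_e ,
\]
and the first inequality is strict if \(\delta_i\,\theta(R)>0\).
\end{lemma}

\begin{proof}
The left side of~\eqref{eq:ratio} and \(F_i\) are finite at \(P\), so
\(r=R(P)\) is finite. The second inequality now follows from
\(Q_e=z_j(a-R)\). The first is immediate if \(\delta_i\theta(R)=0\),
because \(\theta(L)\le\pi\).

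Suppose that \(\delta_i\theta(R)>0\). Then \(F_i(P)=-1\), and \(r\) is not
a positive real number. Also \(r\ne0\), since otherwise the right side
of~\eqref{eq:ratio} would have a pole. Evaluating~\eqref{eq:ratio} gives
\[
 (a^2-1)\,\frac{z_i}{z_j}(P)=(a-r)\Bigl(a-\frac1r\Bigr).
\]
The left side has modulus at most \(\abs{a^2-1}\), whereas for \(r<0\) the
right side exceeds \(a^2+1\). Hence \(r\) is not real. The right side is
therefore nonzero, and \(\delta_j=\delta_i>0\). Since \(L(P)=M_a(-1/r)\),
inequality~\eqref{eq:contract} yields
\[
 \theta(L)<\abs{\arg(-1/r)}=\pi-\theta(R).
\]
Multiplication by \(\delta_i=\delta_j\) proves the strict inequality.
\end{proof}

\subsection{Summation over the edges}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Among the vertices with the largest \(\delta_i\), choose \(v\) so that the
leading coefficient of \(z_v\) has the smallest modulus. Then
\(\delta_v>0\), and \(\abs{(z_v/z_j)(P)}\le1\) for every vertex \(j\).
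By~\eqref{eq:vertex}, some message into \(v\) has positive angle. On its
edge, Lemma~\ref{lem:edge} applies with \(i=v\) and is strict.
Combining \eqref{eq:vertex}, the lemma on all edges,
and~\eqref{eq:balance}, we obtain
\[
 \pi\sum_i\delta_i
 \le\sum_i\delta_i\sum_{\alpha\to i}\theta(y_\alpha)
 =\sum_{e=ij}\bigl(\delta_i\theta(R)+\delta_j\theta(L)\bigr)
 <\pi\sum_e\ord_PQ_e
 =\pi\sum_i\delta_i .
\]
This contradiction shows that the set of admissible roots is finite.
\end{proof}

\section{Scope of the result}
\label{sec:scope}

Positivity of \(a_e\) enters in~\eqref{eq:contract} and
Lemma~\ref{lem:edge}. Positivity of \(b_i\) enters only
in~\eqref{eq:vertex}, and it cannot be omitted. Take two vertices joined by
two edges with the same \(a>0\), \(a\ne1\), and put \(b_1=b_2=-1\). The map
\(T(x)=M_a(-x)=(1-ax)/(a-x)\) is an involution. Send messages \(u,w\) into
the first vertex along the two edges, and \(T(w),T(u)\) into the second
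along the same edges. This is an admissible root whenever
\(u,w\notin\{0,a,1/a\}\) and \(uw\ne1\).

Like the original proof, the argument establishes finiteness without
counting the roots. The multiplicity bounds of \cite[\S3.4]{watanabe}
combine finiteness with the generic count of \cite{counting}. The two other
main theorems of \cite{watanabe} concern families in which the fields vary,
and are not treated here.

\section*{Declarations}
This note was written by a large language model. The formal verification
reported in \cite{watanabe} covers the statement of
Theorem~\ref{thm:main}. The proof given here has not been formalized.

\end{document}
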